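\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dv}{\nabla\!\cdot}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hdiv}{H(\mathrm{div};\Omega)}
\newcommand{\eps}{\varepsilon}

\title{Equilibrated Fluxes and Optimal Convergence of Mixed and Nonconforming
Elements on Delaunay Meshes with Slivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delaunay meshes in three dimensions usually contain slivers: almost flat
tetrahedra with small circumspheres, on which interpolation estimates break down.
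We prove that the lowest order Raviart-Thomas and the Crouzeix-Raviart methods
nevertheless converge at the optimal order on Delaunay meshes in every dimension.
The error is bounded in terms of the largest circumradius, with a constant that
does not depend on the mesh. Slivers may be arbitrarily flat, arbitrarily many,
and adjacent to one another.

The proof uses an inequality of Prager-Synge type and replaces
interpolation by a global recovery of an equilibrated flux. The results cover
Dirichlet problems for diffusion and Stokes equations on Lipschitz polyhedra.
For the Poisson equation the bound uses only local circumradii and has an
explicit constant.
\end{abstract}

\section{Introduction}

Delaunay triangulation is a standard way of meshing a three-dimensional domain.
Delaunay refinement controls the circumradius of each tetrahedron in terms of its
edge lengths \cite{Sh}. It does not exclude \emph{slivers}, whose four vertices lie
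close to a circle and whose dihedral angles are close to $0$ and $\pi$. Slivers are
considered unfit for finite element computation, and much work has gone into
removing them (see, e.g., \cite{CDEFT}).

For the Raviart-Thomas (RT) and Crouzeix-Raviart (CR) elements \cite{RT,CR},
error analysis on distorted meshes rests on the RT interpolation operator.
Optimal estimates hold under the maximum angle condition \cite{AD,AADL}, and some
mesh condition is needed even in the plane \cite{Os}. In two dimensions, Kobayashi
and Tsuchiya \cite{KT18} bounded the errors of both methods in terms of the largest
circumradius. They had obtained the same bound for linear Lagrange elements, and
had posed the problem of finding a counterpart of the circumradius condition for
tetrahedra \cite[Section 5]{KT14}. The most general three-dimensional estimate for
RT and CR elements that we know is due to Ishizaka, Kobayashi, and Tsuchiya
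\cite{IKT}. Its mesh parameter has size $h^2/\eps$ on a sliver of diameter $h$ and
thickness $\eps$, so it gives no information about very flat slivers. Indeed, on
Delaunay meshes with small circumradii the RT interpolation error is unbounded,
and conforming linear elements can fail to converge (see Section~6). To our
knowledge, it has been open whether the RT and CR methods converge on such meshes.

We show that they do, at the optimal order and in every dimension. Let $r$ be the
largest circumradius of a Delaunay mesh of a Lipschitz polyhedron $\Omega$, and let
$\Pi$ be the $L^2$ projection onto piecewise constants. We prove that for every
$\chi\in H^1(\Omega)^d$ there is a lowest order RT field $\chi_h$ with
\begin{equation}\label{intro}
 \dv\chi_h=\Pi\,\dv\chi\qquad\mbox{and}\qquad
 \|\chi-\chi_h\|\le C(\Omega)\,r\,\|\chi\|_{1}.
\end{equation}
Nothing is assumed about angles, volumes, or the separation of the vertices. The
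classical first order error estimates follow, with $r$ in place of the mesh size.
In particular, these estimates hold for Delaunay meshes with bounded radius-edge
ratio without any sliver removal.

Our basic inequality resembles the generalization by Cai, He, and Zhang \cite{CHZ} of the
Prager-Synge identity \cite{PS}. They bound the squared error of a piecewise
$H^1$ function by two squared distances, one to the equilibrated fluxes and one to
the conforming functions, so that \emph{any} equilibrated flux gives a bound
with constant one. In ours, the exact and the discrete solutions have the opposite roles.
It gives an a priori bound in terms of any equilibrated flux whose normal
component is constant on each face (Theorem~\ref{thm:PS}). The bound is a form of the
second Strang lemma. Acosta and Dur\'an \cite{AD} used the RT interpolant in a similar
role. Here the flux is neither piecewise polynomial nor locally defined.

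Other results on degenerate meshes either restrict the arrangement of the bad
elements \cite{Ku,DLL} or concern different discretizations. The latter include a
weak Galerkin method \cite{ZZ} and the tempered finite element method for slivers
\cite{QLMKR}. Closest in spirit are results for finite volume schemes. Miller,
Talmor, Teng, and Walkington \cite{MTTW} proved convergence of the control volume
method on Delaunay meshes with bounded radius-edge ratio; see \cite{EGH} for
general two-point schemes. The discrete flux norms of those schemes do not control
the $L^2$ norm of an RT field on a sliver.

To recover the flux, we solve an elliptic equation whose coefficient is the
inverse Hessian of a smoothed convex lifting of the mesh. This forces the normal
component to become constant on each face. It also makes the Jacobian of the flux
similar to a symmetric matrix, up to a controlled term, and a weighted integral
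identity turns this property into an $L^2$ estimate. The ingredients are classical.
The lifting goes back to \cite{ES}. The identity is of Bochner type, with a weight
used as in H\"ormander's method \cite{Ho}. Related uses of Hessians of convex
functions occur in optimal transport (see, e.g., \cite{Kl}).

Section~2 states the problem and the mesh assumption. Section~3 contains the
Prager-Synge inequality and the weighted identity. The flux is recovered in
Section~4, the error estimates are derived in Section~5, and Section~6 gives an
example.

\section{Model problem}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected Lipschitz polyhedron. Consider
\begin{equation}\label{pde}
 -\dv(A\nabla u)=f\ \mbox{ in }\Omega,\qquad u=0\ \mbox{ on }\partial\Omega,
\end{equation}
where $f\in L^2(\Omega)$ and the tensor $A$ is measurable, symmetric, bounded, and
uniformly positive definite. The exact flux is $\sigma=-A\nabla u$.

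We write $(\cdot,\cdot)_\omega$ and $\|\cdot\|_\omega$ for the inner product and norm of
$L^2(\omega)$, and omit $\omega=\Omega$. The norm of $H^s(\Omega)$ is $\|\cdot\|_s$.
Matrices carry the Frobenius norm, $(\nabla\tau)_{ij}=\partial_j\tau_i$, and
$\nabla^2$ is the Hessian. Constants $C_d$ depend only on $d$. Constants $C$ may also
depend on $\Omega$, $s$, and the bounds for $A$, but never on the mesh.

\subsection{Triangulation}

Let $\cT$ be a conforming triangulation of $\Omega$ into closed simplices. Its
vertices form the set $\cN$, its $(d-1)$-dimensional faces the set $\cE$, and its
boundary faces the set $\cE_D$. A face $F$ has relative interior $\mathring F$,
barycenter $x_F$, and a unit normal $n_F$, which points outward if $F\in\cE_D$.
Our only assumption on the mesh is the following.

\medskip\noindent
{\bf Assumption (D).} There are weights $w_z\ge0$ for $z\in\cN$, and closed balls
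$\omega_K$ with centers $c_K$ and radii $R_K$ for $K\in\cT$, such that
\begin{equation}\label{D}
 |z-c_K|^2+w_z\ge R_K^2\quad\forall\,z\in\cN,
 \quad\mbox{with equality if and only if } z\in K.
\end{equation}

With zero weights, $\omega_K$ is the circumball of $K$, and (D) says that it contains
no other vertex. This is the Delaunay property. General weights give the
weighted Delaunay meshes. Set
\[
 r=\max_{K\in\cT}R_K\qquad\mbox{and}\qquad R(x)=\max\{R_K:\ x\in\omega_K\},
\]
with $R(x)=0$ if $x$ lies in no ball. Since $K\subset\omega_K$, we have
$\operatorname{diam}K\le2R_K$, and $R_K\le R(x)$ on $K$.

\begin{rem}\label{rem:ties}\upshape
If more than $d+1$ vertices lie on an empty sphere, the Delaunay triangulation is
not unique. We then require that ties be broken by an infinitesimal perturbation
of the weights, as is customary. Letting the weights tend to zero shows that all
estimates below hold with the true circumballs.
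\end{rem}

\begin{rem}\label{rem:r}\upshape
We may assume that $r\le2D$, where $D=\operatorname{diam}\Omega$. Indeed, place the
origin in $\Omega$. Replace $R_K^2-|x-c_K|^2$ by
$\theta(R_K^2-|x-c_K|^2)+(1-\theta)(D^2-|x|^2)$, and $w_z$ by
$\theta w_z+(1-\theta)(D^2-|z|^2)$. For $0<\theta<1$ this preserves (D), and the new
radii tend to $D$ as $\theta\to0$.
\end{rem}

\subsection{Finite element approximations}

Let $\cU$ be the space of piecewise affine functions whose face means are
continuous across interior faces and vanish on boundary faces. With $\nabla_h$ the
piecewise gradient, the CR approximation $u_{cr}\in\cU$ is defined by
\[
 (A\nabla_hu_{cr},\nabla_hv)=(f,v)\quad\forall\,v\in\cU .
\]
Let $RT\subset\Hdiv$ consist of the fields of the form $a_K+b_Kx$ on each $K$,
with $a_K\in\R^d$ and $b_K\in\R$. The mixed approximation consists of
$\sigma_h\in RT$ and a piecewise constant $u_h$ such that
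\[
 (A^{-1}\sigma_h,\tau)=(u_h,\dv\tau)\quad\forall\,\tau\in RT,\qquad \dv\sigma_h=\Pi f .
\]

Two standard facts hold for all element shapes. First, the operator
$J:H_0^1(\Omega)\to\cU$ that preserves face means satisfies
\begin{equation}\label{CRint}
 \nabla_hJv=\Pi\nabla v
\end{equation}
by the divergence theorem. Second, the Poincar\'e constant of a convex set is at
most its diameter divided by $\pi$ \cite{PW,Be}. Hence
\begin{equation}\label{PW}
 \|v-\Pi v\|_K\le R_K\|\nabla v\|_K,\qquad
 \|v-\Pi v\|\le Cr^s\|v\|_s\quad(0\le s\le1),
\end{equation}
where the second bound follows by interpolation between $s=0$ and $s=1$.

\section{Generalized Prager-Synge inequality and a weighted identity}

Let $\Sigma(\cT)$ be the closed subspace of all $\tau\in\Hdiv$ whose normal traces satisfy
\begin{equation}\label{Sigma}
 \langle\tau\cdot n_F,\varphi\rangle=0\quad\mbox{for all $F\in\cE$ and all
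 $\varphi\in C_c^\infty(\mathring F)$ with $\textstyle\int_F\varphi=0$.}
\end{equation}
Then $\tau\cdot n_F$ is a constant $\tau_F$ on $\mathring F$. With $n_K$ the outward
normal of $K$, we have
\begin{equation}\label{Green}
 (\tau,\nabla v)_K+(\dv\tau,v)_K=\sum_{F\subset\partial K}(n_K\cdot n_F)\,\tau_F\int_Fv
 \qquad\forall\,v\in H^1(K).
\end{equation}
This is clear for smooth $v$ vanishing near the $(d-2)$-dimensional faces of $K$.
Those faces have zero capacity, so such $v$ are dense in $H^1(K)$. Summing
(\ref{Green}) over the elements gives
\begin{equation}\label{orth}
 (\tau,\nabla_hv)+(\dv\tau,v)=0\qquad\forall\,\tau\in\Sigma(\cT),\ v\in\cU .
\end{equation}

For $\chi\in\Hdiv$, define the distance to the equilibrated fluxes in $\Sigma(\cT)$ by
\[
 \cD(\chi)=\inf\{\|\chi-\tau\|:\ \tau\in\Sigma(\cT),\ \dv\tau=\dv\chi\}.
\]
The functional $\cD$ is even and subadditive, and the infimum is attained whenever
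it is finite. The next theorem resembles \cite[Theorem 3.1]{CHZ}, with the exact and the
discrete problems interchanged.

\begin{thm}\label{thm:PS}
For every $\tau\in\Sigma(\cT)$ with $\dv\tau=f$,
\begin{equation}\label{PS}
 \|A^{1/2}\nabla_h(u-u_{cr})\|^2\le\|A^{-1/2}\tau+A^{1/2}\nabla u\|^2
 +\min_{v\in\cU}\|A^{1/2}\nabla_h(u-v)\|^2 .
\end{equation}
\end{thm}

\begin{proof}
Let $v$ attain the minimum and put $w=v-u_{cr}$. By orthogonality, the left side of
(\ref{PS}) equals the minimum plus $\|A^{1/2}\nabla_hw\|^2$. By the same
orthogonality and (\ref{orth}),
\[
 \|A^{1/2}\nabla_hw\|^2=(A\nabla u,\nabla_hw)-(f,w)=(A\nabla u+\tau,\nabla_hw).
\]
The Cauchy-Schwarz inequality now gives (\ref{PS}).
\end{proof}

The same distance controls approximation by RT fields.

\begin{lem}\label{lem:RT}
If $\cD(\chi)<\infty$, there is $\chi_h\in RT$ with $\dv\chi_h=\Pi\,\dv\chi$ and
\[
 \|\chi-\chi_h\|\le\cD(\chi)+\|\chi-\Pi\chi\|+\|R\,\dv\chi\| .
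\]
\end{lem}

\begin{proof}
Let $\tau$ attain $\cD(\chi)$, put $g=\dv\chi$, and let $\chi_h\in RT$ have the normal
components $\tau_F$. Let $x_K$ be the barycenter of $K$. Apply (\ref{Green}) to
$\chi_h-\tau$. The choice $v=1$ gives $\dv\chi_h=\Pi g$, and the components of $x-x_K$
give $\int_K(\chi_h-\tau)=\int_K(g-\Pi g)(x-x_K)$. Therefore
\[
 \chi_h-\Pi\tau=\Pi\big((g-\Pi g)(x-x_K)\big)+d^{-1}(\Pi g)(x-x_K)\quad\mbox{on }K.
\]
The two terms are orthogonal in $L^2(K)^d$, and
$\int_K|x-x_K|^2\le\int_K|x-c_K|^2\le R_K^2|K|$. Hence
\[
 \|\chi_h-\Pi\tau\|_K^2\le R_K^2\big(\|g-\Pi g\|_K^2+\|\Pi g\|_K^2\big)=R_K^2\|g\|_K^2 .
\]
It remains to write $\chi-\chi_h=\Pi(\chi-\tau)+(\chi-\Pi\chi)+(\Pi\tau-\chi_h)$.
\end{proof}

To estimate $\cD$, we compare two fluxes with the same divergence. Set
\[
 Q(\tau)=\tr(\nabla\tau\,\nabla\tau)=\sum_{i,j}\partial_j\tau_i\,\partial_i\tau_j .
\]

\begin{lem}\label{lem:id}
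Let $G\subset\R^d$ be open, $\rho\in C_c^\infty(G)$, and $B=I+\nabla^2\rho$. Let
$\tau,\chi\in L^2(G)^d$ be smooth in $G$ with $\dv\tau=\dv\chi=g$. Then $e=\tau-\chi$ satisfies
\begin{equation}\label{id}
 \|e\|_G^2=\int_G\rho\,\big(Q(\chi)-Q(\tau)\big)+(Be,e)_G
 +2\big(g\nabla\rho+\nabla^2\rho\,\chi,\,e\big)_G .
\end{equation}
\end{lem}

\begin{proof}
The product rule gives
$\sum_{i,j}\partial_i\partial_j(\tau_i\tau_j)=Q(\tau)+2\,\dv(g\tau)-g^2$.
Multiplying by $\rho$ and integrating by parts, we obtain
\[
 \int_G\rho\,Q(\tau)=(\nabla^2\rho\,\tau,\tau)_G+2(g\nabla\rho,\tau)_G+\int_G\rho g^2 .
\]
Subtract the same formula for $\chi$, and use
$(\nabla^2\rho\,e,e)_G=(Be,e)_G-\|e\|_G^2$.
\end{proof}

\section{Equilibrated flux recovery}

This section proves the central estimate of the paper. A field on $\R^d$ is
restricted to $\Omega$ when it appears as the argument of $\cD$.

\begin{thm}\label{thm:flux}
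Under Assumption {\rm(D)},
\begin{align}
 \cD(\chi)&\le C_d\,r\,\|\nabla\chi\|_{\R^d}&&\forall\,\chi\in H^1(\R^d)^d,\label{flux1}\\
 \cD(\nabla v)&\le2\sqrt d\,\|R\,\nabla^2v\|_{\R^d}&&\forall\,v\in H^2(\R^d).\label{flux2}
\end{align}
\end{thm}

\subsection{The weight}

For $K\in\cT$, for a boundary face $F$ of $K$, and for a small $\gamma>0$, define
\[
 q_K(x)=\tfrac12\big(R_K^2-|x-c_K|^2\big),\qquad q_F(x)=q_K(x)+\gamma\,n_F\cdot(x-x_F).
\]
Completing the square gives $q_F=\frac12(R_F^2-|x-c_F|^2)$, and the corresponding ball
tends to $\omega_K$ as $\gamma\to0$. At the vertex of $K$ opposite to $F$ we have
$q_F<q_K$. So by (\ref{D}), for small $\gamma$, every $j\in\cT\cup\cE_D$ satisfies
$R_j\le2r$ and
\begin{equation}\label{vertex}
 2q_j(z)\le w_z\quad\forall\,z\in\cN,\quad\mbox{with equality if and only if }z\in j .
\end{equation}
Set
\[
 \rho_0=\max\Big\{0,\ \max_{j\in\cT\cup\cE_D}q_j\Big\},\qquad \Phi=\rho_0+\tfrac12|x|^2 .
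\]
The function $\rho_0$ is Lipschitz with compact support. The function $\Phi$ is convex,
being the maximum of $\frac12|x|^2$ and finitely many affine functions. At almost
every $x$, the quantity $2\rho_0+|\nabla\rho_0|^2$ is either zero or equal to $R_j^2$ for
some $j$ with $q_j(x)>0$. Hence it is at most $4r^2$, and
\begin{equation}\label{limgamma}
 \limsup_{\gamma\to0}\int_{\R^d}\big(2\rho_0+|\nabla\rho_0|^2\big)\psi\le\int_{\R^d}R^2\psi
 \qquad\mbox{for }0\le\psi\in L^1(\R^d).
\end{equation}

\begin{lem}\label{lem:kink}
For each $F\in\cE$ there is $\kappa_F>0$ such that
$\Phi-\kappa_F|n_F\cdot(x-x_F)|$ is affine in a neighborhood of $\mathring F$.
\end{lem}

\begin{proof}
Exactly two members $j^\pm$ of $\cT\cup\cE_D$ contain $F$. Differences of the $q_j$ are
affine. By (\ref{vertex}), $q_{j^+}-q_{j^-}$ vanishes on $F$ but not identically. For any
other $j$, the difference $q_{j^+}-q_j$ is nonnegative at all vertices of $F$ and
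positive at one of them, so it is positive on $\mathring F$. Also, $q_{j^+}$ is strictly
concave and nonnegative at the vertices of $F$, so it is positive on $\mathring F$.
Thus $\rho_0=\max\{q_{j^+},q_{j^-}\}$ near $\mathring F$, which proves the claim.
\end{proof}

Let $\eta$ be a standard mollifier, positive exactly on the open unit ball, and let
$\eta_\eps=\eps^{-d}\eta(\cdot/\eps)$. For $0<\eps,\delta<1$, define
\[
 \rho=(1-\delta)\,\eta_\eps*\rho_0,\qquad
 B=I+\nabla^2\rho=\delta I+(1-\delta)\nabla^2(\eta_\eps*\Phi).
\]
With $\ell=2r$, the convexity of $\Phi$ and Jensen's inequality give
\begin{equation}\label{rho}
 B\ge\delta I,\qquad\rho\ge0,\qquad 2\rho+|\nabla\rho|^2\le\ell^2 .
\end{equation}

\subsection{The flux}

Let $\chi\in C_c^\infty(\R^d)^d$, and let $\alpha\in C_c^\infty(\R^d)^d$ be an auxiliary
field, chosen below independently of $\eps$ and $\delta$. Fix an open ball $G$ that
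contains $\overline\Omega$ and the supports of $\chi$ and of all the functions $\rho$. Put
$y(x)=x+\nabla\rho(x)$, so that $\nabla y=B$. Let $\phi\in H^1(G)$ solve the Neumann problem
\[
 (B^{-1}\nabla\phi,\nabla\psi)_G=(\chi-\alpha\circ y,\nabla\psi)_G\qquad\forall\,\psi\in H^1(G).
\]
The coefficient is smooth and uniformly positive definite, so $\phi$ exists and is
smooth in $G$. The recovered flux and its error are
\[
 \tau=\alpha\circ y+B^{-1}\nabla\phi\qquad\mbox{and}\qquad e=\tau-\chi .
\]
By construction,
\begin{equation}\label{eorth}
 (e,\nabla\psi)_G=0\qquad\forall\,\psi\in H^1(G).
\end{equation}
In particular, $\dv\tau=\dv\chi$ in $G$. The choice $\psi=\phi$ gives
\begin{equation}\label{Bee}
 (Be,e)_G=\big(B(\alpha\circ y-\chi),e\big)_G .
\end{equation}

\begin{lem}\label{lem:sym}
Let $W$ be the skew-symmetric part of $(\nabla\alpha)\circ y$. Then the
skew-symmetric part of $B\nabla\tau$ is $BWB$, and
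\begin{equation}\label{Qlow}
 Q(\tau)\ge-|W|^2\big((\tr B)^2-|B|^2\big).
\end{equation}
\end{lem}

\begin{proof}
Put $\xi=B^{-1}\nabla\phi$. Differentiating $B\xi=\nabla\phi$ gives
\[
 (B\nabla\xi)_{ik}=\partial_i\partial_k\phi-\sum_j\xi_j\,\partial_i\partial_j\partial_k\rho,
\]
which is symmetric in $i$ and $k$. Since
$B\nabla\tau=B\,((\nabla\alpha)\circ y)\,B+B\nabla\xi$, the first assertion follows.

The matrix $X=B^{1/2}\,\nabla\tau\,B^{-1/2}$ is similar to $\nabla\tau$, and its
skew-symmetric part is $B^{1/2}WB^{1/2}$. The trace of $X^2$ is the squared norm of the
symmetric part minus that of the skew-symmetric part. In an orthonormal eigenbasis
of $B$, with eigenvalues $b_i>0$, we therefore have
\[
 Q(\tau)=\tr(X^2)\ge-\sum_{i\ne j}b_ib_jW_{ij}^2\ge-|W|^2\sum_{i\ne j}b_ib_j .
\]
This is (\ref{Qlow}).
\end{proof}

\subsection{Estimates of the recovery error}

The next two bounds use only the properties (\ref{rho}) of the weight. They involve
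no upper or lower bound for the eigenvalues of $B$.

\begin{lem}\label{lem:grad}
Let $\chi=\nabla v$ with $v\in C_c^\infty(\R^d)$, and choose $\alpha=0$. Then
\[
 \|e\|_G^2\le4d\int_G\big(2\rho+|\nabla\rho|^2\big)|\nabla^2v|^2 .
\]
\end{lem}

\begin{proof}
Here $Q(\chi)=|\nabla^2v|^2$, and $Q(\tau)\ge0$ by (\ref{Qlow}). By (\ref{eorth}),
$(\chi,e)_G=0$. Hence (\ref{Bee}) gives
$(\nabla^2\rho\,\chi,e)_G=(B\chi,e)_G=-(Be,e)_G$. Substituting in (\ref{id}), we find
\[
 \|e\|_G^2+(Be,e)_G\le\int_G\rho\,|\nabla^2v|^2+2(\Delta v\,\nabla\rho,e)_G .
\]
Young's inequality yields
$\|e\|_G^2\le\int_G\big(2\rho|\nabla^2v|^2+4|\nabla\rho|^2(\Delta v)^2\big)$, and
$(\Delta v)^2\le d\,|\nabla^2v|^2$.
\end{proof}

\begin{lem}\label{lem:gen}
Let $\chi\in C_c^\infty(\R^d)^d$, and choose $\alpha=\eta_\ell*\chi$. Then
$\|e\|_G\le C_d\,\ell\,\|\nabla\chi\|_{\R^d}$.
\end{lem}

\begin{proof}
Put $N=\|\nabla\chi\|_{\R^d}$. Unmarked integrals are taken over $\R^d$. Fix a
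nonnegative $\zeta\in C_c^\infty(\R^d)$ with $\zeta\ge\max\eta$ on $\{|x|\le2\}$, and let
$m=\zeta_\ell*|\nabla\chi|^2$, where $\zeta_\ell=\ell^{-d}\zeta(\cdot/\ell)$. Then
\begin{equation}\label{m}
 \int m+\ell\int|\nabla m|+\ell^2\int|\nabla^2m|\le C_dN^2 .
\end{equation}
If $|x'-x|\le\ell$, Jensen's inequality gives
$|\nabla\alpha(x')|^2\le(\eta_\ell*|\nabla\chi|^2)(x')\le m(x)$. Since $|y(x)-x|\le\ell$,
\begin{equation}\label{mpoint}
 |W|^2\le m\qquad\mbox{and}\qquad|\alpha\circ y-\alpha|^2\le\ell^2m .
\end{equation}
Direct calculation shows that $\tr B=d+\Delta\rho$ and
\[
 (\tr B)^2-|B|^2=d(d-1)+2(d-1)\Delta\rho
 +\sum_{i,j}\partial_i\partial_j(\partial_i\rho\,\partial_j\rho)-\Delta|\nabla\rho|^2 .
\]
Multiply both expressions by $m$ and integrate by parts until only first
derivatives of $\rho$ remain. By $|\nabla\rho|\le\ell$ and (\ref{m}),
\begin{equation}\label{mB}
 \int m\,\tr B\le C_dN^2,\qquad\int m\,\big((\tr B)^2-|B|^2\big)\le C_dN^2 .
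\end{equation}

We now bound the three terms on the right of (\ref{id}). Since $0\le\rho\le\ell^2/2$ and
$Q(\chi)\le|\nabla\chi|^2$, estimates (\ref{Qlow}), (\ref{mpoint}), and (\ref{mB}) give
\[
 \int_G\rho\,\big(Q(\chi)-Q(\tau)\big)\le C_d\,\ell^2N^2 .
\]
For the second term, the field $\mu=\alpha-\chi$ satisfies $\|\mu\|_{\R^d}\le\ell N$ and
$\|\nabla\mu\|_{\R^d}\le2N$. Hence
\[
 \int|\mu|^2\tr B=d\int|\mu|^2-\int\nabla\rho\cdot\nabla|\mu|^2\le(d+4)\,\ell^2N^2 .
\]
Apply the Cauchy-Schwarz inequality for the form $(B\,\cdot,\cdot)_G$ to (\ref{Bee}),
and use $B\le(\tr B)I$. Together with (\ref{mpoint}) and (\ref{mB}), this yields
\[
 (Be,e)_G\le\int|\alpha\circ y-\chi|^2\tr B
 \le2\ell^2\int m\,\tr B+2\int|\mu|^2\tr B\le C_d\,\ell^2N^2 .
\]
Finally, (\ref{eorth}) with $\psi=\chi\cdot\nabla\rho$ gives
$(\nabla^2\rho\,\chi,e)_G=-((\nabla\chi)^T\nabla\rho,e)_G$. So the third term is at most
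$2(\sqrt d+1)\,\ell N\|e\|_G$. The lemma follows from Young's inequality.
\end{proof}

\subsection{Normal components on the faces}

\begin{proof}[Proof of Theorem~\ref{thm:flux}]
First let $\chi$ and $\alpha$ be as in Lemma~\ref{lem:grad} or Lemma~\ref{lem:gen}. Fix
$\gamma$. The fluxes $\tau=\tau_{\eps,\delta}$ are bounded in $L^2(G)^d$, and all have
divergence $\dv\chi$. Along subsequences, and weakly in $H(\mathrm{div};G)$, let
\[
 \tau_{\eps,\delta}\rightharpoonup\tau_\eps\ \mbox{ as }\delta\to0,\qquad\mbox{and then}\qquad
 \tau_\eps\rightharpoonup\tau_*\ \mbox{ as }\eps\to0 .
\]
We claim that $\tau_*|_\Omega\in\Sigma(\cT)$.

Let $F$ and $\varphi$ be as in (\ref{Sigma}), and write $n=n_F$. Choose a convex,
relatively open set $F'$ that contains the support of $\varphi$ and has compact closure
in $\mathring F$. Put $U=\{x+sn:\ x\in F',\ |s|<\eps\}$. By Lemma~\ref{lem:kink}, for all
small $\eps$,
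\[
 \nabla^2(\eta_\eps*\Phi)=\beta\,nn^T\quad\m:=\quad\beta\,n\otimes n\qquad\mbox{in }U,
\]
where $\beta$ is smooth, positive in $U$, and independent of $\delta$. Thus in $U$ we
have $Bn=b_\delta n$ with $b_\delta=\delta+(1-\delta)\beta$, and $Bt=\delta t$ for every
constant vector $t\perp n$. Lemma~\ref{lem:sym} gives
$n\cdot B\nabla\tau\,t-t\cdot B\nabla\tau\,n=2\,n\cdot BWBt$, that is,
\[
 \partial_t(\tau\cdot n)=\frac{\delta}{b_\delta}\,\partial_n(\tau\cdot t)+2\delta\,n\cdot Wt
 \qquad\mbox{in }U .
\]
As $\delta\to0$, the factor $\delta/b_\delta$ tends to zero in $C^1$ on compact subsets of
$U$. Moreover, $\tau$ is bounded in $L^2$ and $|W|\le\max|\nabla\alpha|$. So the right
side tends to zero in the sense of distributions, and
$\partial_t(\tau_\eps\cdot n)=0$ in $U$ for every $t\perp n$.

Hence $\tau_\eps\cdot n$ depends only on $s$ in $U$, and the function
\[
 s\mapsto\int_{F'}\tau_\eps(x+sn)\cdot n\ \varphi(x)\,dx
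\]
vanishes almost everywhere. Since $\tau_\eps\in H(\mathrm{div};U)$, this function belongs
to $H^1(-\eps,\eps)$, and its value at $s=0$ is $\langle\tau_\eps\cdot n,\varphi\rangle$.
Therefore $\langle\tau_\eps\cdot n,\varphi\rangle=0$ for all small $\eps$. Normal traces
are weakly continuous on $H(\mathrm{div})$, so the same holds for $\tau_*$. This proves
the claim.

It follows that $\cD(\chi)\le\|\tau_*-\chi\|_G$. By weak lower semicontinuity,
Lemma~\ref{lem:gen} gives (\ref{flux1}), and Lemma~\ref{lem:grad} gives
\[
 \cD(\nabla v)^2\le4d\int_{\R^d}\big(2\rho_0+|\nabla\rho_0|^2\big)|\nabla^2v|^2 .
\]
Letting $\gamma\to0$ and using (\ref{limgamma}), we obtain (\ref{flux2}).

Finally, approximate a general $\chi$ in $H^1$, or a general $v$ in $H^2$, by smooth
functions with compact support. The corresponding minimizers in the definition of
$\cD$ are bounded in $\Hdiv$. A weak limit lies in the closed subspace $\Sigma(\cT)$,
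has the required divergence, and satisfies the same bound.
\end{proof}

\section{Error estimates}

\subsection{Diffusion problems}

\begin{thm}\label{thm:main} {\em (Optimal Convergence)}
Let Assumption {\rm(D)} hold, and let $\sigma\in H^s(\Omega)^d$ for some $s\in[0,1]$. Then
\begin{equation}\label{errRT}
 \|\sigma-\sigma_h\|+\|u-u_h\|\le C\big(r^s\|\sigma\|_s+r\|f\|\big).
\end{equation}
If also $\nabla u\in H^s(\Omega)^d$, then
\begin{equation}\label{errCR}
 \|\nabla_h(u-u_{cr})\|\le C\big(r^s\|\sigma\|_s+r^s\|\nabla u\|_s+r\|f\|\big).
\end{equation}
Without any regularity assumption, all three errors tend to zero along every
sequence of such meshes with $r\to0$.
\end{thm}

The theorem follows from the results of Section~3 and the next two lemmas.

\begin{lem}\label{lem:K}
For all $\chi\in\Hdiv$ and $\chi_1\in H^1(\Omega)^d$,
\begin{equation}\label{K}
 \cD(\chi)+\|\chi-\Pi\chi\|\le C\big(\|\chi-\chi_1\|+r\|\chi_1\|_1+r\|\dv\chi\|\big).
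\end{equation}
In particular, for $\chi\in H^s(\Omega)^d$ the left side is at most
$C(r^s\|\chi\|_s+r\|\dv\chi\|)$, and {\rm(\ref{intro})} holds.
\end{lem}

\begin{proof}
The bound for $\|\chi-\Pi\chi\|$ follows from (\ref{PW}). Extending $\chi_1$ to $\R^d$ and
using (\ref{flux1}) gives $\cD(\chi_1)\le Cr\|\chi_1\|_1$.

The field $\mu=\chi-\chi_1$ has an extension to $H(\mathrm{div};\R^d)$ with
\[
 \|\mu\|_{\R^d}\le C\|\mu\|,\qquad\|\dv\mu\|_{\R^d}\le C\big(\|\mu\|+\|\dv\mu\|\big).
\]
This standard extension is obtained by a partition of unity and the Piola
transform under reflection across a Lipschitz graph. Let $\mu_1$ be the
$L^2(\R^d)^d$ projection of $\mu$ onto the closure of the gradients. By Plancherel's theorem,
\[
 \dv\mu_1=\dv\mu,\qquad\|\nabla\mu_1\|_{\R^d}=\|\dv\mu\|_{\R^d},\qquad
 \|\mu-\mu_1\|_{\R^d}\le\|\mu\|_{\R^d}.
\]
The zero flux is admissible in $\cD(\mu-\mu_1)$. Hence, by (\ref{flux1}) and Remark~\ref{rem:r},
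\[
 \cD(\mu)\le\|\mu-\mu_1\|+\cD(\mu_1)\le C\big(\|\mu\|+r\|\dv\mu\|\big).
\]
Subadditivity now gives (\ref{K}). Since $H^s(\Omega)$ is an interpolation space between
$L^2(\Omega)$ and $H^1(\Omega)$, we can choose $\chi_1$ with
$\|\chi-\chi_1\|+r\|\chi_1\|_1\le Cr^s\|\chi\|_s$. Lemma~\ref{lem:RT} and the case $s=1$ give
(\ref{intro}).
\end{proof}

\begin{lem}\label{lem:infsup} {\em (Uniform Stability)}
For every piecewise constant $g$ there is $\chi_h\in RT$ with $\dv\chi_h=g$ and
$\|\chi_h\|\le C\|g\|$.
\end{lem}

\begin{proof}
The gradient $\chi$ of the Newtonian potential of $g$, extended by zero, satisfies
$\dv\chi=g$ and $\|\chi\|_1\le C\|g\|$. Apply (\ref{intro}) and Remark~\ref{rem:r}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The error equation of the mixed method is
\begin{equation}\label{erreq}
 (A^{-1}(\sigma-\sigma_h),\tau)=(\Pi u-u_h,\dv\tau)\qquad\forall\,\tau\in RT .
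\end{equation}
If $\chi_h\in RT$ and $\dv\chi_h=\Pi f$, the choice $\tau=\chi_h-\sigma_h$ gives
\begin{equation}\label{best}
 \|A^{-1/2}(\sigma-\sigma_h)\|\le\|A^{-1/2}(\sigma-\chi_h)\| .
\end{equation}
Lemmas~\ref{lem:RT} and \ref{lem:K} then bound $\|\sigma-\sigma_h\|$. Testing (\ref{erreq})
with the field of Lemma~\ref{lem:infsup} for $g=\Pi u-u_h$ gives
$\|\Pi u-u_h\|\le C\|\sigma-\sigma_h\|$. Since $\|u-\Pi u\|\le r\|\nabla u\|\le Cr\|f\|$,
estimate (\ref{errRT}) follows.

For the CR method, take $v=Ju$ in (\ref{PS}) and use (\ref{CRint}):
\[
 \|\nabla_h(u-u_{cr})\|\le C\big(\cD(\sigma)+\|\nabla u-\Pi\nabla u\|\big).
\]
Lemma~\ref{lem:K} and (\ref{PW}) give (\ref{errCR}). The last assertion follows from the
same inequalities, (\ref{K}), and the density of $H^1(\Omega)$ in $L^2(\Omega)$.
\end{proof}

\subsection{Local estimates for the Poisson equation}

For graded meshes, the largest radius can be replaced by the local one. No
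assumption on the grading is needed.

\begin{thm}\label{thm:local}
Let Assumption {\rm(D)} hold and let $A=I$. If $\tilde u\in H^2(\R^d)$ is any extension
of $u$, then
\[
 \|\nabla_h(u-u_{cr})\|\le\sqrt{4d+1}\,\|R\,\nabla^2\tilde u\|_{\R^d},\qquad
 \|\sigma-\sigma_h\|\le(3\sqrt d+1)\,\|R\,\nabla^2\tilde u\|_{\R^d}.
\]
\end{thm}

\begin{proof}
Put $M=\|R\,\nabla^2\tilde u\|_{\R^d}$. We have $\cD(\sigma)\le2\sqrt d\,M$ by (\ref{flux2}),
$\|\sigma-\Pi\sigma\|\le M$ by (\ref{PW}), and $\|Rf\|\le\sqrt d\,M$. Insert these bounds
in (\ref{PS}) with $v=Ju$, and in (\ref{best}) with the field of Lemma~\ref{lem:RT}.
\end{proof}

\subsection{The Stokes equations}

Let $\mathbf f\in L^2(\Omega)^d$. Let $\mathbf u\in H_0^1(\Omega)^d$ and $p\in L^2(\Omega)$, of mean zero,
solve $-\Delta\mathbf u+\nabla p=\mathbf f$ and $\dv\mathbf u=0$. The CR method seeks
$\mathbf u_h\in\cU^d$ and a piecewise constant $p_h$ of mean zero such that
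\[
 (\nabla_h\mathbf u_h-p_hI,\nabla_h\mathbf v)=(\mathbf f,\mathbf v)\quad\forall\,\mathbf v\in\cU^d,
 \qquad\tr\nabla_h\mathbf u_h=0 .
\]
Its inf-sup constant is known to be bounded below on all meshes (see, e.g.,
\cite{AKLM}). Theorem~\ref{thm:flux} supplies the consistency estimate.

\begin{thm}\label{thm:Stokes}
Let Assumption {\rm(D)} hold, and let $\nabla\mathbf u$ and $p$ belong to $H^s(\Omega)$ for some
$s\in[0,1]$. Then
\[
 \|\nabla_h(\mathbf u-\mathbf u_h)\|+\|p-p_h\|\le
 C\big(r^s\|\nabla\mathbf u\|_s+r^s\|p\|_s+r\|\mathbf f\|\big).
\]
\end{thm}

\begin{proof}
The rows $S_i$ of $S=pI-\nabla\mathbf u$ satisfy $\dv S_i=f_i$. Let $T$ be the matrix field
whose rows attain $\cD(S_i)$. Put $\mathbf e=\mathbf u_h-J\mathbf u$ and $g=p_h-\Pi p$. By
(\ref{orth}) and (\ref{CRint}),
\[
 (\nabla_h\mathbf e-gI,\nabla_h\mathbf v)=(S-T,\nabla_h\mathbf v)\quad\forall\,\mathbf v\in\cU^d,
 \qquad\tr\nabla_h\mathbf e=0 .
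\]
The choice $\mathbf v=\mathbf e$ gives $\|\nabla_h\mathbf e\|\le\|S-T\|$. Since $g$ has mean zero, there
is $\mathbf w\in H_0^1(\Omega)^d$ with $\dv\mathbf w=g$ and $\|\nabla\mathbf w\|\le C\|g\|$. The choice
$\mathbf v=J\mathbf w$ gives $\|g\|\le C\|S-T\|$. Lemma~\ref{lem:K}, (\ref{PW}), and the triangle
inequality finish the proof.
\end{proof}

\begin{rem}\upshape
We have not treated flux boundary conditions, higher order rates, or constrained
Delaunay meshes that violate (D). The Delaunay property enters through the
convexity of $\Phi$. We do not know whether small circumradii alone suffice for the
RT and CR methods when $d\ge3$.
\end{rem}

\section{An example}

Perturbed cubic lattices are a familiar source of slivers. They show that the
estimates above cannot be obtained from the RT interpolant, and that they have no
analogue for conforming linear elements. Let $\Omega=(0,1)^3$ and $h=1/n$ with $n\ge2$.
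Start from the points $(ih,jh,kh)$, $0\le i,j,k\le n$, and move those with $0<k<n$
vertically by $(-1)^{i+j}\eps$. Let $\cT$ be the Delaunay triangulation, with ties broken
as in Remark~\ref{rem:ties}. We keep $h$ fixed and let $\eps\to0$.

Each interior horizontal square becomes a sliver of volume $2h^2\eps/3$. Its
circumball has radius $(h^2/2+\eps^2)^{1/2}$ and contains no other vertex, so the sliver
belongs to $\cT$. For small $\eps$, every element has its vertices in one lattice cube,
and the other squares remain planar. The circumball of every remaining element
therefore tends to that of its cube. Hence $r\le h$ for small $\eps$.

The RT interpolant of $\nabla(x_1x_3)$ is a constant vector $c$ on each sliver, because
this field is divergence free. The unit normals of the two upper faces of the
sliver differ by $O(\eps/h)$. The mean normal components on these faces differ by
$h/3+O(\eps)$ in absolute value. So $|c|$ is at least of order $h^2/\eps$, and the
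$L^2$ norm of the interpolant on the sliver tends to infinity.

Next, let $v$ be the conforming linear finite element solution of (\ref{pde}) with
$A=I$. On a sliver, let $\Theta$ be the alternating sum of the four vertex values of $v$
around the square. Then $|\partial_3v|=|\Theta|/(4\eps)$. Since $\|\nabla v\|\le\|\nabla u\|$, we get
$\Theta=O(\sqrt\eps)$. The vertex values vanish on the boundary of each horizontal layer,
so summation over squares shows that all of them are $O(\sqrt\eps)$. Consequently
$\|\nabla v\|^2=(f,v)\to0$, and the relative error tends to one for every $f\ne0$.

The cube is convex, so $\|u\|_2\le C\|f\|$. On the same meshes, Theorem~\ref{thm:main} gives
\[
 \|\sigma-\sigma_h\|+\|u-u_h\|+\|\nabla_h(u-u_{cr})\|\le C\,h\,\|f\|,
\]
with $C$ independent of both $h$ and $\eps$.

\end{document}
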